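\documentclass[12pt]{amsart}
\usepackage{a4,amssymb,enumerate}

\newcommand{\DB}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DR}{\mathbb{R}}
\newcommand{\Ex}{\mathrm{E}\,}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\scp}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\title{quotients of outer and inner radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far the outer $j$-radius of a convex body in $d$-space can exceed its inner $k$-radius, for all $j+k\le d+1$. The largest quotient has order $\sqrt k+k\sqrt{j/d}$, unless $j$ and $d/k$ are both below $\log^3d$, where a factor of at most $\log^{3/4}d$ remains open. The two terms come from a spherical orthant and from the regular simplex. For symmetric bodies the order is $\sqrt{jk/d}$ as soon as $jk\ge d\log^2d$, which is the quotient of the regular cross-polytope. Finally, we show that slightly skewed cross-polytopes beat the regular one. They disprove, for every $n\ge1$ and by a constant factor, the inequality $d_n\le\sqrt{n+1}\,b_n$ between Kolmogorov and Bernstein widths in Hilbert space that Mityagin and Henkin conjectured in 1963.
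\end{abstract}

\maketitle

\section{Introduction and basic notations}

The inner $k$-radius $r_k$ of a body in $d$-space measures the largest $k$-dimensional ball inside it, and the outer $j$-radius $R_j$ is the least circumradius of its $j$-dimensional projections. The theorems of Jung \cite{jung} and Steinhagen \cite{steinhagen} say that the regular simplex maximizes $R_d/r_1$ and $R_1/r_d$. In general $R_j/r_k$ is bounded exactly when $j+k\le d+1$, and Perel'man raised the problem of bounding it in this whole range (see \cite{perelman} and the account in \cite{vrahatis}). He and Pukhov \cite{pukhov} proved the bound $k+1$. Later improvements \cite{gm,gmr} concern the line $j+k=d+1$, and there the cases $k=2$, $j=O(\log d)$ and some low dimensions. The natural candidates for extremal bodies are the regular polytopes, whose radii are known from the work of Ball \cite{ball} and Brandenberg \cite{brandenberg}. For the simplex the quotient has order $k\sqrt{j/d}$.

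We show that the largest quotient is, up to absolute constants,
\[ \sqrt k+k\sqrt{j/d}, \]
provided that $j\ge\log^3d$ or $k\le d/\log^3d$. Under this proviso the regular simplex has the extremal order if $jk\ge d$. If $jk\le d$, its place is taken by the intersection of a ball with an orthant, and the answer depends neither on $j$ nor on $d$. The main step is an inequality which bounds the mean width of a body by its inner $k$-radius and the mean widths of its $k$-dimensional projections.

The last section is about symmetric bodies. Here Mityagin and Henkin \cite{mh} conjectured that $R_{d-k+1}\le\sqrt k\,r_k$. In the language of widths this reads $d_n\le\sqrt{n+1}\,b_n$, with $n=k-1$. Pukhov proved it with an additional factor $\sqrt e$, and Ullrich \cite{ullrich} recently proved the companion conjecture for Banach spaces, also up to a constant. A stronger conjecture, recorded in \cite{gm}, is that the cube and the regular cross-polytope maximize $R_{d-k+1}/r_k$. We prove that these two polytopes have the extremal order whenever $jk\ge d\log^2d$. However, neither of the two exact Euclidean conjectures holds for any $k\ge2$.

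We write $\E^d$, $d\ge2$, for Euclidean space with norm $|\cdot|$, unit ball $\DB^d$ and standard basis $e_1,\dots,e_d$. A \emph{body} is a compact convex set with interior points, and it is \emph{symmetric} if $C=-C$. Its \emph{support function} is $h(y)=\max_{x\in C}\scp{x,y}$, its \emph{polar} is $C^\circ$, and its orthogonal projection onto a linear subspace $F$ is $C|F$. Thus $r_k(C)$ is the largest radius of a $k$-dimensional ball in $C$, and $R_j(C)$ is the least circumradius of $C|F$ with $\dim F=j$. The former decreases in $k$ and the latter increases in $j$. For $j+k\le d+1$ let
\[ q(j,k,d)=\sup\{R_j(C)/r_k(C): C\subset\E^d \text{ a body}\}, \]
and let $q_0(j,k,d)$ be the supremum over symmetric bodies. We put $T^d=\conv\{e_1,\dots,e_{d+1}\}$, regarded in its affine hull, and $X^d=\conv\{\pm e_1,\dots,\pm e_d\}$.

The singular values of a matrix $A$ are $\|A\|=\sigma_1(A)\ge\sigma_2(A)\ge\dots$, and $\preceq$ is the semidefinite order. By $g$ we always mean a standard Gaussian vector, and $\mathrm E$ is expectation. Finally, $a\lesssim b$ means $a\le cb$ for an absolute constant $c$.

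\section{General bodies}

We begin with the known results that we use. The inner radii of the simplex are due to Ball \cite{ball}, and the statement on its outer radii is from \cite{brandenberg}.

\begin{Proposition}\label{simplex}
$r_k(T^d)=1/\sqrt{k(k+1)}$ and $R_j(T^d)\ge\sqrt{j/(d+1)}$, with equality for all $j$ if $d$ is odd.
\end{Proposition}

Part (i) of the next proposition is from \cite{perelman,pukhov} and Part (ii) from \cite{pukhov}; see also \cite{gm}. They are stated there for $j+k=d+1$, and the other cases follow by monotonicity.

\begin{Proposition}\label{pp}
If $j+k\le d+1$, then
\begin{enumerate}[(i)]
\item $q(j,k,d)\le k+1$, and
\item $q_0(j,k,d)\le\sqrt{e\min\{j,k\}}$. In particular, every symmetric body $C$ lies within distance $\sqrt{ek}\,r_k(C)$ of a linear subspace of dimension $k-1$.
\end{enumerate}
\end{Proposition}

The simplex gives one half of the lower bound. The other half needs a different body.

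\begin{Lemma}\label{lower}
$q(j,k,d)\ge\max\bigl\{\tfrac12\sqrt k,\ k\sqrt{j/(d+1)}\bigr\}$.
\end{Lemma}

\begin{proof}
The second term comes from Proposition \ref{simplex}. For the first let $C=\DB^d\cap[0,\infty)^d$. Its width in the direction of a unit vector $u$ is $|u_+|+|u_-|\ge1$, where $u_\pm$ are the positive and negative parts of $u$. So $R_j(C)\ge R_1(C)\ge\frac12$. Suppose that $C$ contains a $k$-ball with center $z$ and radius $r$, and let $P$ be the projection onto the linear subspace parallel to it. Then $z_a\ge r|Pe_a|$ for all $a$, and hence $1\ge|z|^2\ge r^2k$.
\end{proof}

For the upper bound we use the mean width in its Gaussian normalization.

\begin{Definition}
For a compact convex set $C$ let
\[ \ell(C)=\Ex\max_{x\in C}\scp{g,x},\qquad \ell_k(C)=\max_{\dim F=k}\ell(C|F). \]
\end{Definition}

Both quantities are continuous and translation invariant, and $\ell$ does not increase under linear contractions. We need two standard facts. The first is Milman's estimate for random projections \cite[Theorem 7.7.1]{vershynin}, applied inside $F$. The second is the variance inequality of Brascamp and Lieb \cite{bl}.

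\begin{Proposition}\label{tools}\mbox{}
\begin{enumerate}[(i)]
\item If $C$ is a body and $F$ a subspace of dimension $m\ge j$, then
\[ R_j(C)\lesssim\frac{\ell(C|F)+\sqrt j\,\diam(C|F)}{\sqrt m}. \]
\item Let $W$ have density proportional to $e^{-V}$ on a bounded open convex set, where $V$ is smooth with positive definite Hessian. Then the covariance matrix of $W$ is $\preceq\Ex(\nabla^2V(W))^{-1}$.
\end{enumerate}
\end{Proposition}

The following theorem is the central step. We express the mean width through variances of log-concave measures on $C$. If two independent samples are conditioned on their midpoint, they vary in a symmetric subset of $C$, to which Proposition \ref{pp} (ii) applies. This leaves $k-1$ directions uncontrolled. We deal with them by adding a convex potential, the conjugate of a Gaussian smoothing of $h$. Potentials of this kind are known from online optimization \cite{alst}.

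\begin{Theorem}\label{meanwidth}
For every body $C\subset\E^d$ and every $k\in\{1,\dots,d\}$,
\[ \ell(C)\le10\sqrt{kd}\;r_k(C)+8\,\ell_k(C). \]
\end{Theorem}

\begin{proof}
We abbreviate the three quantities by $\ell$, $r$ and $\ell_k$.

First we construct the potential. The function $f(y)=\Ex h(y+g/2)$ is smooth and convex, and $h\le f\le h+\ell/2$. Its Hessian is positive definite. Indeed, $\partial_u^2f$ is the convolution of the nonnegative measure $\partial_u^2h$ with a positive density, and for $u\ne0$ this measure is not zero, because $h(u)+h(-u)>0$. Almost everywhere $\nabla h$ exists and belongs to $C$, and
\[ \nabla^2f(y)=2\,\Ex\bigl[\nabla h(y+g/2)\,g^T\bigr]. \]
So for every orthogonal projection $P$ of rank at most $k$ we have $\tr(P\nabla^2f(y))\le2\,\Ex h(Pg)\le2\ell_k$.

Let $\psi$ be the convex conjugate of $f$. The bounds on $f$ show that $\psi=\infty$ outside $C$ and
\begin{equation}\label{osc}
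-\ell/2\le\psi\le0\quad\text{on } C.
\end{equation}
By Legendre duality \cite[Theorem 26.5]{rockafellar}, $\nabla f$ is a diffeomorphism from $\E^d$ onto the interior of $C$, with inverse $\nabla\psi$. Hence, for interior points $x$ and $P$ as above,
\begin{equation}\label{hess}
\tr\bigl(P\,(\nabla^2\psi(x))^{-1}\bigr)\le2\ell_k.
\end{equation}

Now fix $s>0$. For $y\in\E^d$ let $\mu_y$ be the probability measure on $C$ with density proportional to $e^{-V}$, where $V(x)=s\psi(x)-s\scp{y,x}$. Let $m(y)$ be its barycenter and $\Sigma(y)$ its covariance matrix. We use the well-known inequality
\[ \int V\,d\mu_y\le V(x_0)+d\qquad(x_0\in C). \]
To see it, normalize $x_0=0$ and $V(0)=0$. For $0<t\le1$ convexity gives $\int_Ce^{-tV(x)}dx\le\int_Ce^{-V(tx)}dx\le t^{-d}\int_Ce^{-V(x)}dx$, and one differentiates at $t=1$. Choosing $x_0$ with $\scp{y,x_0}=h(y)$ and using \eqref{osc}, we obtain
\[ \scp{y,m(y)}\ge h(y)-\ell/2-d/s. \]
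The derivative of $m$ is $s\Sigma$. Therefore Gaussian integration by parts yields
\begin{equation}\label{below}
s\,\Ex\tr\Sigma(g)=\Ex\scp{g,m(g)}\ge\ell/2-d/s.
\end{equation}

It remains to bound $\tr\Sigma(y)$ from above. Let $X,X'$ be independent with law $\mu_y$, and put $Z=(X+X')/2$ and $W=(X-X')/2$. Then $\tr\Sigma(y)=2\,\Ex|W|^2$. Given $Z=z$, which is almost surely an interior point, $W$ has an even density proportional to
\[ \exp\bigl(-s\psi(z+w)-s\psi(z-w)\bigr) \]
on the symmetric body $C_z=(C-z)\cap(z-C)$. As $r_k(C_z)\le r$, Proposition \ref{pp} (ii) gives a projection $P$ of rank $k-1$, depending only on $z$, with $|W-PW|^2\le ekr^2$. By Proposition \ref{tools} (ii) and \eqref{hess},
\[ \Ex\bigl[|PW|^2\,\big|\,Z=z\bigr]\le\frac1s\,\Ex\Bigl[\tr\bigl(P\,(\nabla^2\psi(z+W))^{-1}\bigr)\,\Big|\,Z=z\Bigr]\le\frac{2\ell_k}s. \]
Thus $\tr\Sigma(y)\le2ekr^2+4\ell_k/s$ for every $y$, and \eqref{below} turns into
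\[ \ell/2\le d/s+2ekr^2s+4\ell_k. \]
The best choice of $s$ gives $\ell\le4\sqrt{2ekd}\,r+8\ell_k$, and $4\sqrt{2e}<10$.
\end{proof}

We will bound $\ell_k$ by means of inscribed ellipsoids.

\begin{Definition}
For a body $C\subset\E^d$ let $\CI_m$ be the compact set of all $d\times m$ matrices $A$ such that a translate of $A\DB^m$ is contained in $C$.
\end{Definition}

The next lemma is the optimality condition of John \cite{john}, for a linear objective in place of the volume.

\begin{Lemma}\label{john}
Let $\varphi\ne0$ be a linear functional on a linear space $\CM$ of $d\times k$ matrices, and let $\tau>0$ be its maximum on $\CM\cap\CI_k$. Then there are numbers $p_a\ge0$ and unit vectors $u_a\in\E^d$, $\omega_a\in\E^k$, where $1\le a\le d(k+1)$, such that
\begin{enumerate}[(i)]
\item $\varphi(A)=\sum_ap_a\scp{u_a,A\omega_a}$ for all $A\in\CM$, and
\item the functions $\lambda_a(x)=p_a(h(u_a)-\scp{u_a,x})$ are nonnegative on $C$ and have the constant sum $\tau$.
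\end{enumerate}
\end{Lemma}

\begin{proof}
We maximize $\varphi(A)$ over $(z,A)\in\E^d\times\CM$ under the linear constraints $\scp{u,z+A\omega}\le h(u)$, indexed by the compact set of pairs of unit vectors $(u,\omega)$. Take an optimal point, and let $v$ be the direction from it to $(z_0,0)$, where $z_0$ is interior to $C$. The functionals of the active constraints are uniformly negative on $v$, so they generate a closed cone. If $\varphi$ were not in this cone, separation would give a direction which increases $\varphi$ and no active functional. After adding a small multiple of $v$, a short step in this direction would be feasible, contradicting optimality.

By Carath\'eodory's theorem, $\varphi$ is therefore a nonnegative combination of at most $d(k+1)$ active functionals. This means that (i) holds and $\sum p_au_a=0$. Evaluating at the optimal point gives $\sum p_ah(u_a)=\tau$, and (ii) follows.
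\end{proof}

We apply this twice. The second application is a Steinhagen-type argument for balls of prescribed direction, in the spirit of \cite{bh,bht}.

\begin{Lemma}\label{two}
Let $C\subset\E^d$ be a body.
\begin{enumerate}[(i)]
\item For every linear map $\Gamma:\E^d\to\E^k$,
\[ \ell(\Gamma C)\le\sqrt{2\log(d(k+1))}\;\max_{A\in\CI_k}\tr(\Gamma A). \]
\item $r_k(C-C)\le\sqrt{2\pi k}\;r_k(C)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i) we may assume $\Gamma\ne0$. Let $\CM$ consist of all $d\times k$ matrices and let $\varphi(A)=\tr(\Gamma A)$. Then $\Gamma=\sum p_a\omega_au_a^T$, and so $\Gamma x=b-\sum\lambda_a(x)\omega_a$ for a fixed vector $b$. Hence a translate of $\Gamma C$ lies in the convex hull of the points $-\tau\omega_a$. The claim follows, since the maximum of $n$ standard Gaussian variables has expectation at most $\sqrt{2\log n}$.

For (ii) let $r=r_k(C-C)$. By symmetry $C-C$ contains $r\DB^d\cap F$ for some linear $k$-space $F$. Let $J$ be a linear isometry of $\E^k$ onto $F$, and take $\CM=\DR J$ and $\varphi(tJ)=t$. Then $\tau\le r_k(C)$ and $\sum p_a|J^Tu_a|\ge1$. A coordinate of a random unit vector in $\E^k$ has mean modulus at least $\sqrt{2/(\pi k)}$. So there is a unit vector $\theta\in F$ with $\sum p_a|\scp{u_a,\theta}|\ge\sqrt{2/(\pi k)}$. Writing $r\theta=x-x'$ with $x,x'\in C$, we get
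\[ r\sqrt{2/(\pi k)}\le\sum_a|\lambda_a(x)-\lambda_a(x')|\le2\tau.\qedhere \]
\end{proof}

An inscribed ellipsoid may have $k-1$ arbitrarily long axes. We now show that one projection shortens them for all ellipsoids at once.

\begin{Lemma}\label{axes}
There is a linear subspace $L$ with $\dim L\le k$ such that the projection $Q$ onto $L^\perp$ satisfies
\[ \sigma_i(QA)\le\frac{6k}i\,r_k(C)\qquad\text{for all }A\in\CI_k\text{ and }1\le i\le k. \]
\end{Lemma}

\begin{proof}
Assume $r_k(C)=1$. Let $A_0$ maximize $\det(I+AA^T)$ on $\CI_k$, with value $\delta$, and let $L$ be the range of $A_0$. Given $A$ and $i$, put $\sigma=\sigma_i(QA)$ and $t=i/(2k)$. Restricting $A$ to a suitable $i$-space, we get $A_1\in\CI_i$ with $A_1^TQA_1\succeq\sigma^2I$.

By convexity the block matrix $M=\bigl((1-t)A_0\ \ tA_1\bigr)$ belongs to $\CI_{k+i}$. Hence $\sigma_k(M)\le1$. Moreover the $k$ longest axes of $M\DB^{k+i}$ define an element of $\CI_k$. It follows that
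\[ \det(I+MM^T)\le2^i\delta. \]
On the other hand, $N=I+(1-t)^2A_0A_0^T$ satisfies $N^{-1}\succeq Q$. Also $\det N\ge(1-t)^{2k}\delta\ge4^{-i}\delta$, because $1-t\ge4^{-t}$ on $[0,\frac12]$. Thus
\[ \det(I+MM^T)=\det N\cdot\det(I+t^2A_1^TN^{-1}A_1)\ge4^{-i}\delta\,(1+t^2\sigma^2)^i. \]
So $t^2\sigma^2\le7$, which gives $\sigma\le6k/i$.
\end{proof}

\begin{Corollary}\label{projection}
Every body $C\subset\E^d$ has a projection $C|F$ with $\dim F\ge d-k$ such that
\[ \diam(C|F)\le12k\,r_k(C),\qquad \ell(C|F)\lesssim\bigl(\sqrt{kd}+k\log^{3/2}d\bigr)\,r_k(C). \]
\end{Corollary}

\begin{proof}
Take $F=L^\perp$ from Lemma \ref{axes}. The bound on the diameter is the case $i=1$, applied to segments. For every contraction $U:\E^d\to\E^k$ and all $A\in\CI_k$,
\[ \tr(UQA)\le\sum_{i=1}^k\sigma_i(QA)\le6k(1+\log k)\,r_k(C). \]
By Lemma \ref{two} (i) it follows that $\ell_k(QC)\lesssim k\log^{3/2}d\cdot r_k(C)$.

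A projection can increase $r_k$, so we do not apply Theorem \ref{meanwidth} to $QC$ itself. Instead we use $C_\varepsilon=(Q+\varepsilon(I-Q))C$ with $0<\varepsilon<1$. The preimage of a $k$-ball under an invertible contraction contains a $k$-ball of the same radius, whence $r_k(C_\varepsilon)\le r_k(C)$. Therefore
\[ \ell(C_\varepsilon)\le10\sqrt{kd}\;r_k(C)+8\,\ell_k(C_\varepsilon), \]
and we let $\varepsilon\to0$.
\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{main}
For all $j+k\le d+1$ we have $q(j,k,d)\le3\sqrt{jk}$ and
\[ \sqrt k+k\sqrt{\frac jd}\;\lesssim\;q(j,k,d)\;\lesssim\;\sqrt k+k\sqrt{\frac{j+\log^3d}d}. \]
In particular, $q(j,k,d)$ equals $\sqrt k+k\sqrt{j/d}$ up to absolute constants if
\begin{enumerate}[(i)]
\item $j\ge\log^3d$, or
\item $k\le d/\log^3d$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The lower bound is Lemma \ref{lower}. The circumradius of $(C-C)|F$ is the diameter of $C|F$. So Jung's theorem, Proposition \ref{pp} (ii) and Lemma \ref{two} (ii) give
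\[ R_j(C)\le\frac{R_j(C-C)}{\sqrt2}\le\sqrt{\frac{ej}2}\;r_k(C-C)\le\sqrt{\pi ejk}\;r_k(C), \]
and $\sqrt{\pi e}<3$. If $k>d/2$, this also proves the other upper bound. If $j>d/2$, that bound follows from Proposition \ref{pp} (i). If $j,k\le d/2$, the subspace $F$ of Corollary \ref{projection} has dimension at least $d/2\ge j$, and Proposition \ref{tools} (i) yields
\[ R_j(C)\lesssim\frac{\sqrt{kd}+k\log^{3/2}d+k\sqrt j}{\sqrt d}\;r_k(C).\qedhere \]
\end{proof}

Because of the bound $3\sqrt{jk}$, the order is also determined when $j$ or $d/k$ stays bounded. The only open case is that both are unbounded and smaller than $\log^3d$. There our two upper bounds exceed the lower one by factors of order at most $\sqrt{d/k}$ and $\sqrt{(k/d)\log^3d}$, so the gap is $O(\log^{3/4}d)$. We expect the lower bound to be the truth in this case too.

\section{Symmetric bodies and cross-polytopes}

Part (i) of the following proposition is proved in \cite{gk}, and Part (ii) can be found in \cite{brandenberg}. Part (iii) is the theorem of Figiel, Tomczak-Jaegermann and Pisier \cite[Chapters 2 and 3]{pisier}.

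\begin{Proposition}\label{sym}
Let $C\subset\E^d$ be a symmetric body.
\begin{enumerate}[(i)]
\item $r_j(C)R_j(C^\circ)=1$.
\item $R_j(X^d)=\sqrt{j/d}$ and $r_k(X^d)=1/\sqrt k$.
\item There is a positive definite $T$ with $\ell(TC)\,\ell(T^{-1}C^\circ)\lesssim d\log d$.
\end{enumerate}
\end{Proposition}

So the quotient $R_j/r_k$ equals $\sqrt{jk/d}$ for the regular cross-polytope and for the cube. A short combination of the tools already quoted shows that this is essentially the largest order.

\begin{Theorem}\label{symorder}
For all $j+k\le d+1$,
\[ \max\bigl\{1,\sqrt{jk/d}\bigr\}\le q_0(j,k,d)\lesssim\sqrt{jk/d}+\log d. \]
\end{Theorem}

\begin{proof}
The ball and $X^d$ give the lower bound. By Proposition \ref{pp} (ii) we may assume $j,k\le d/8$. Scale the matrix $T$ of Proposition \ref{sym} so that $1$ is a median of its eigenvalues. Let $F_+$ be spanned by the eigenvectors with eigenvalue at least $1$. Let $L$ be the $(k-1)$-space of Proposition \ref{pp} (ii), and put $F=F_+\cap L^\perp$. Then $\dim F\ge3d/8$ and $\diam(C|F)\le2\sqrt{ek}\,r_k(C)$, and $C|F$ is the image of $TC$ under a contraction. Proposition \ref{tools} (i) gives, with an absolute constant $c$,
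\[ R_j(C)\le\frac c{\sqrt d}\Bigl(\ell(TC)+\sqrt{jk}\;r_k(C)\Bigr). \]
The same argument for $C^\circ$ and $T^{-1}$, with $j$ and $k$ exchanged, gives
\[ \frac1{r_k(C)}\le\frac c{\sqrt d}\Bigl(\ell(T^{-1}C^\circ)+\frac{\sqrt{jk}}{R_j(C)}\Bigr). \]
If $R_j(C)/r_k(C)\ge2c\sqrt{jk/d}$, then in both inequalities the last term contributes at most half of the left side. Multiplying them, we find $R_j(C)/r_k(C)\lesssim\log d$.
\end{proof}

We finally turn to the conjecture of Mityagin and Henkin. The inner radii of $X^d$ are obtained in \cite{brandenberg} from the fact that some choice of signs makes the off-diagonal part of a quadratic form nonnegative. For a skewed cross-polytope this part cannot vanish, and we can make it positive. The next lemma says by how much. Its first two parts use the classical identity
\begin{equation}\label{arcsin}
\Ex[\operatorname{sgn}\xi_a\operatorname{sgn}\xi_b]=\tfrac2\pi\arcsin\Ex[\xi_a\xi_b]
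\end{equation}
for jointly Gaussian standard variables, as in the rounding method of \cite{gw}.

\begin{Lemma}\label{signs}
Let $U$ be a symmetric $d\times d$ matrix with zero diagonal and $\|U\|\le2$, and let $\Delta=\max\{\varepsilon^TU\varepsilon:\varepsilon\in\{-1,1\}^d\}$. Suppose that $\{1,\dots,d\}$ is partitioned into blocks. Let $u_a$ be the norm of the $a$-th row of $U$, and $v_a$ the norm of the part of this row inside the block of $a$. Then
\begin{enumerate}[(i)]
\item $\Delta\ge2\alpha\tr(SU)$ for every symmetric $S\ne0$ with zero diagonal and entries in $\{0,\pm1\}$, and every $\alpha$ with $0\le\alpha\le1/(\pi\|S\|)$,
\item $\Delta\ge\frac1\pi\sum_au_a^2$, and
\item $\Delta\ge\sum_\beta\max_{a\in\beta}v_a$, where $\beta$ runs over the blocks.
\end{enumerate}
\end{Lemma}

\begin{proof}
In each case we choose $\varepsilon$ at random and take the expectation. For (i) take the signs of a Gaussian vector with covariance $I+\sin(\pi\alpha)S$. By \eqref{arcsin}, $\Ex\varepsilon_a\varepsilon_b=2\alpha S_{ab}$ for $a\ne b$. For (ii) take the covariance $I+U/2$ and use $t\arcsin(t/2)\ge t^2/2$.

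For (iii) treat the blocks independently. In the block $\beta$ fix an index $a$ maximizing $v_a$, and choose all other signs independently and uniformly. Let $\varepsilon_a$ be the sign of $\sum_{b\in\beta\setminus\{a\}}U_{ab}\varepsilon_b$, with a fair coin deciding ties. All signs have mean zero, so pairs from different blocks contribute nothing. The block $\beta$ contributes $2\,\Ex|\sum_{b\in\beta\setminus\{a\}}U_{ab}\varepsilon_b|$, which is at least $v_a$ by Khintchine's inequality.
\end{proof}

\begin{Theorem}\label{counter}
There is an absolute constant $c>0$ such that for every $k\ge2$ there are a dimension $d\lesssim k$ and an invertible linear image $C$ of $X^d$ with
\[ R_{d-k+1}(C)\ge(1+c)\sqrt k\;r_k(C). \]
\end{Theorem}

\begin{proof}
For arbitrarily large $N$ there is a symmetric $N\times N$ matrix with zero diagonal, entries $\pm1$ elsewhere, and norm $\sqrt{N-1}$ \cite{paley}. We fix $N$ at the end, independently of $k$. Let $m=\lfloor k/2\rfloor$ and $d=mN$, and let $S$ be block diagonal with $m$ copies of this matrix. Put
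\[ \alpha=\frac1{100\sqrt N},\qquad G=I+\alpha S,\qquad C=G^{1/2}X^d. \]
Then $0.99\,I\preceq G\preceq1.01\,I$ and $\tr G=d$.

For any projection $Q$ of rank $d-k+1$ we have $\sum_a|QG^{1/2}e_a|^2=\tr(QG)\ge d-1.01(k-1)$. As $C$ is symmetric and $k-1\le2m$, this gives
\begin{equation}\label{outer}
R_{d-k+1}(C)^2\ge1-3/N.
\end{equation}

A largest $k$-ball in $C$ can be centered at the origin. Let $P$ be the projection onto its span and $M=G^{-1/2}PG^{-1/2}$. The facets of $C$ are given by $\scp{G^{-1/2}\varepsilon,x}\le1$ with $\varepsilon\in\{-1,1\}^d$, and therefore
\[ r_k(C)^{-2}=\max_\varepsilon\varepsilon^TM\varepsilon. \]
The matrix $M$ satisfies
\[ 0\preceq M\preceq1.02\,I,\qquad \tr(GM)=k,\qquad MGM=M. \]
Write $M=D+U$, where $D$ is the diagonal part. Then $\|U\|\le1.02$, and we use Lemma \ref{signs} and its notation with the blocks of $S$. By Part (i), $k=\tr M+\alpha\tr(SU)\le\tr M+\Delta/2$. Hence
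\begin{equation}\label{inner}
r_k(C)^{-2}=\tr M+\Delta\ge k+\Delta/2.
\end{equation}
We claim that $\Delta\gtrsim\alpha^{3/2}m$, with a constant independent of $N$ and $k$. To prove this we may assume $\Delta\le m/200$.

Call an index $a$ \emph{heavy} if $M_{aa}\ge\frac12$. From $M=MGM\preceq1.01M^2$ we get $M_{aa}\le1.01(M_{aa}^2+u_a^2)$, and so $M_{aa}\le3u_a^2$ if $a$ is not heavy. By Lemma \ref{signs} (ii) these indices contribute at most $3\pi\Delta\le0.05m$ to $\tr M$. Since $\tr M\ge k/1.01\ge1.98m$ and $M_{aa}\le1.02$, there are at least $1.8m$ heavy indices. At most $m$ of them are the only heavy index of their block.

Now consider a block whose set $H$ of heavy indices has $n\ge2$ elements. For distinct $a,b\in H$ the equation $M=MGM$ reads
\begin{equation}\label{entry}
\alpha S_{ab}M_{aa}M_{bb}=(U-DGU-UGD-UGU)_{ab},
\end{equation}
and the left side has modulus at least $\alpha/4$. We draw two conclusions, using that $D$, $G$ and $U$ have norm at most $1.02$. First, the rows $a$ and $b$ of $G$ are supported in the block, so \eqref{entry} gives
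\[ \alpha\lesssim v_a+v_b+u_au_b. \]
Second, the $H\times H$ submatrix of each of the four matrices on the right of \eqref{entry} has squared Frobenius norm $\lesssim\sum_{a\in H}u_a^2$. So squaring and summing gives
\[ \alpha^2n(n-1)\lesssim\sum_{a\in H}u_a^2. \]
Together these show that
\[ \max_{a\in H}v_a+\sum_{a\in H}u_a^2\gtrsim\max\{\alpha,\alpha^2n^2\}\ge\alpha^{3/2}n. \]
We sum over all such blocks. The numbers $n$ add up to at least $0.8m$. By Lemma \ref{signs} (ii) and (iii) the left sides add up to at most $(1+\pi)\Delta$. This proves the claim.

Since $m\ge k/3$, it follows from \eqref{outer} and \eqref{inner} that
\[ \frac{R_{d-k+1}(C)^2}{r_k(C)^2}\ge\Bigl(1-\frac3N\Bigr)\Bigl(1+\frac{c'}{N^{3/4}}\Bigr)k \]
with an absolute constant $c'>0$. For a sufficiently large $N$ the product of the two brackets exceeds $1$.
\end{proof}

The quotient $R_{d-k+1}/r_k$ of the cube and of $X^d$ is $\sqrt{k(d-k+1)/d}\le\sqrt k$. Hence Theorem \ref{counter} refutes their extremality as well as the conjecture of Mityagin and Henkin. Together with Proposition \ref{pp} (ii) it shows that for every $n\ge1$ the best constant in $d_n\le\gamma_n\sqrt{n+1}\,b_n$, for symmetric bodies in Euclidean spaces, satisfies $1+c\le\gamma_n\le\sqrt e$. We do not know its exact value.

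\end{document}
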